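\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\title[Equilibrium states on flat surfaces: a short proof]
{A short proof of uniqueness and the $K$-property for equilibrium states on flat surfaces with singularities}
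\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed flat surface with finitely many cone points, all of angle greater than $2\pi$. Call, Constantine, Erchenko, Sawyer, and Work showed that a H\"older potential for the geodesic flow which has a pressure gap has exactly one equilibrium state, and that this measure has the $K$-property. We give a short, direct proof. Cutting geodesics at their passages through one saddle connection turns the flow into a suspension of a full shift, where both conclusions can be checked by hand. The geometric facts needed for this come from Poincar\'e recurrence for straight lines.
\end{abstract}

\maketitle

\section{Introduction}

We study the geodesic flow on a closed surface $S$ which is flat outside a finite set of large-angle cone points, such as a translation surface of genus at least two. A geodesic arriving at a cone point can leave it along a whole arc of directions. The flow $g_t$ therefore acts on the space $GS$ of parametrized geodesics, and this branching is what makes it chaotic. The geodesics which never turn by more than $\pi$ form the singular set $\Sing$.

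In \cite{BCFT}, Burns, Climenhaga, Fisher, and Thompson obtained unique equilibrium states on rank-one manifolds whenever the singular set has less than full pressure. Call, Constantine, Erchenko, Sawyer, and Work carried this over to flat surfaces. We give a new proof of their main theorem.

\begin{thmintro}[{\cite[Theorem A]{CCESW}}]\label{thm:main}
Let $S$ be a compact, connected surface of genus $\geq 2$ with a flat metric having finitely many cone points, each of angle greater than $2\pi$. Suppose that $\phi\colon GS\to\R$ is H\"older continuous and that $P(\Sing,\phi)<P(\phi)$. Then $\phi$ has exactly one equilibrium state for the geodesic flow, and it has the $K$-property.
\end{thmintro}

The proof in \cite{CCESW} builds a lower semicontinuous function out of turning angles, decomposes orbit segments with it, and establishes weak specification, strong specification, and the Bowen property for the good segments. Along the way it uses Ricks's theorem on the length spectrum of $\CAT(0)$ spaces \cite{R17}. It then appeals to a criterion of Call \cite{Call}, which rests on the Climenhaga--Thompson theory \cite{CT} and on a pressure gap for the product flow. Wang \cite{Wang} has recently given a general criterion for the $K$-property in that framework, for which specification must still be verified.

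None of these tools is used here. Beyond elementary $\CAT(0)$ geometry and basic ergodic theory, we quote only three classical theorems about entropy, stated in Section~\ref{sec:classical}. We do not revisit the other results of \cite{CCESW} (sufficient conditions for the pressure gap, and equidistribution), or the Bernoulli property proved for certain potentials in \cite{CCESW2}.

Several of our ingredients have precedents. Colognese and Pollicott \cite{CoP} coded geodesics on translation surfaces by saddle connections in order to count them; see also \cite{CaP,Can}. That any two saddle connections lie on a common geodesic is due to Dankwart \cite{Dan} (see also \cite[\S4]{CCESW}), and non-arithmeticity of lengths is known from \cite{R17,CoP}. We reprove both facts using recurrence of straight lines, a familiar device for polygonal billiards \cite{BKM}. Our Gibbs measure comes from Bowen's periodic orbit construction \cite{Bow74}; the general theory for countable alphabets is in \cite{MU,BS}. Our proof of the $K$-property is a Hopf argument in the spirit of Gurevich \cite{Gur} and of Ledrappier, Lima, and Sarig \cite{LLS}, who treat general H\"older suspensions of countable Markov shifts. What we add is the observation that flat surfaces reduce to the easiest case, a full shift with a roof depending on one symbol, together with short proofs of the geometric facts which this reduction requires.

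\subsection{Outline of the argument}

The pressure gap forces an ergodic equilibrium state to live on geodesics which run through some saddle connection $e$ infinitely often. Being a geodesic is a local condition, so the loops between consecutive passages through $e$ can be strung together in any order. They form the alphabet of a full shift. We then show the following.
\begin{itemize}
\item[(I)] Every saddle connection occurs in some loop, and the lengths of the loops generate a dense subgroup of $\R$.
\item[(II)] The shift carries only one equilibrium measure. It charges every loop, and it is equivalent to the product of its past and its future.
\end{itemize}
Hence all ergodic equilibrium states are seen by the same shift, and they coincide. A function on the Pinsker factor is determined by the past and also by the future, so by (II) it is a function of time alone. The length of every loop is one of its periods, so by (I) it is constant.

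\subsection{Organization of the paper}

Section~\ref{sec:background} fixes notation and settles existence. The coding and (I) are in Section~\ref{sec:coding}. We prove (II) and uniqueness in Section~\ref{sec:gibbs}, and the $K$-property in Section~\ref{sec:K}.

\section{Background}\label{sec:background}

\subsection{Setting and Definitions}

Let $S$ be as in Theorem~\ref{thm:main}, and let $\Con$ be its set of cone points. The total angle at $q\in\Con$ is $2\pi+\kappa_q$ with $\kappa_q>0$. We choose an orientation of the circle $\Theta_q$ of directions at $q$ and identify it with $\R/(2\pi+\kappa_q)\Z$.

The universal cover $\tilde S$ is $\CAT(0)$; see \cite[Chapters II.1, II.2, II.4]{BH}. Thus local geodesics in $\tilde S$ minimize length, two points are joined by exactly one geodesic segment, and the distance between two affinely parametrized geodesics is convex. Moreover, if two sides of a triangle have lengths $l,l'$ and meet at angle $\vartheta\le\pi$, then the length $l''$ of the third side satisfies
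\begin{equation}\label{eq:cosines}
(l'')^2\geq l^2+(l')^2-2ll'\cos\vartheta.
\end{equation}

The space $GS$ of local isometries $\gamma\colon\R\to S$ carries the flow $(g_t\gamma)(s)=\gamma(s+t)$ and the metric
\[
d_{GS}(\gamma,\xi)=\inf_{\tilde\gamma,\tilde\xi}\int_{\R}d_{\tilde S}(\tilde\gamma(t),\tilde\xi(t))e^{-2|t|}\,dt,
\]
where $\tilde\gamma,\tilde\xi$ range over lifts. It is compact, and its topology is that of locally uniform convergence.

\begin{definition}
The pressure $P(\phi)$ is the supremum of $h_\mu(g_1)+\int\phi\,d\mu$ over flow-invariant Borel probability measures $\mu$. An equilibrium state is a measure attaining it. The set $\Sing$ consists of the geodesics which make angle exactly $\pi$ on one side at each cone point they meet, and $P(\Sing,\phi)$ is the same supremum taken over measures with $\mu(\Sing)=1$.
\end{definition}

\begin{definition}
A path is an oriented, locally geodesic segment $c$ in $S$, of length $\ell(c)>0$, whose endpoints lie in $\Con$. It is a saddle connection if its interior misses $\Con$. We write $\alpha(c)$ for the initial direction of $c$. If $c$ ends at $q$, we define $\omega(c)\in\Theta_q$ by requiring that $\omega(c)-\pi$ point back along $c$, and we let $J(c)$ be the open arc $\omega(c)+(0,\kappa_q)$.
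\end{definition}

There are countably many paths, since each is determined by two cone points of $\tilde S$. A concatenation $cc'$ is locally geodesic exactly when both angles at the junction $q$ are at least $\pi$, that is, when $\alpha(c')\in\omega(c)+[0,\kappa_q]$. In particular,
\begin{equation}\label{eq:concat}
\alpha(c')\in J(c)\quad\Longrightarrow\quad cc'\text{ is a path, and }J(cc')=J(c').
\end{equation}

\begin{definition}
The Pinsker $\sigma$-algebra of a measure-preserving transformation is its largest factor of zero entropy. A flow-invariant measure has the $K$-property if the Pinsker $\sigma$-algebra of $g_\tau$ is trivial for every $\tau\neq0$.
\end{definition}

This is equivalent to $K$-mixing of every $g_\tau$ with $\tau\ne0$, the other formulation used in \cite{CCESW}; see \cite[\S10.8]{CFS}.

\subsection{Classical results on entropy}\label{sec:classical}

\begin{theorem}[Bowen \cite{Bow72}, Misiurewicz \cite{Mis}]\label{thm:usc}
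Let $T$ be a homeomorphism of a compact metric space. Suppose that for some $\eps>0$ all the sets $\Gamma_\eps(x)=\{y\mid d(T^nx,T^ny)\leq\eps\text{ for all }n\in\Z\}$ have zero topological entropy. Then $\mu\mapsto h_\mu(T)$ is bounded and upper semicontinuous.
\end{theorem}

\begin{theorem}[Ambrose--Kakutani \cite{AK}, Abramov \cite{Abr}]\label{thm:abramov}
Consider the suspension flow of an automorphism $\sigma$ of a standard Borel space under a Borel roof $r$ with $\inf r>0$. Its invariant probability measures correspond bijectively to the $\sigma$-invariant probability measures $\nu$ with $\int r\,d\nu<\infty$, through $\nu\mapsto(\nu\times\Leb)/\int r\,d\nu$. The time-one map has entropy $h_\nu(\sigma)/\int r\,d\nu$.
\end{theorem}

\begin{theorem}[Rokhlin--Sinai \cite{RS}; see {\cite[\S12]{Rok}}]\label{thm:RS}
Let $T$ be an automorphism of a Lebesgue probability space, and let $\FFF$ be a sub-$\sigma$-algebra such that $T^{-1}\FFF\subset\FFF$ and $\bigvee_{n}T^n\FFF$ is the full $\sigma$-algebra. Then, modulo null sets, $\FFF$ contains the Pinsker $\sigma$-algebra of $T$ (which is also that of $T^{-1}$).
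\end{theorem}

\subsection{Basic geometric results}

Fix a H\"older potential $\phi$. The next two lemmas are standard (compare \cite[Lemma 20]{R21} and \cite[\S\S2, 6]{CCESW}), and we include their proofs.

\begin{lemma}\label{lem:existence}
The pressure $P(\phi)$ is finite, and $\phi$ has an ergodic equilibrium state. If it has only one, then it has no other equilibrium state.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $\tilde S\to S$ preserves all distances which are at most $2\delta$. Take $T=g_1$, and take $\eps$ so small that $\xi\in\Gamma_\eps(\gamma)$ implies $d_S(\gamma(t),\xi(t))\leq\delta$ for all $t\in\R$. Each such $\xi$ has a lift staying within $\delta$ of a fixed lift of $\gamma$. The distance between two of these lifts $\tilde\xi(t),\tilde\xi'(t)$ is convex and at most $2\delta$, so it is constant, and $d_{GS}(g_t\xi,g_t\xi')$ equals this constant for all $t$. Hence $\Gamma_\eps(\gamma)$ has zero entropy.

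By Theorem~\ref{thm:usc}, the affine function $h_\mu(g_1)+\int\phi\,d\mu$ is bounded and upper semicontinuous. Its maximizers form a nonempty compact face of the set of flow-invariant probability measures. The extreme points of this face are ergodic, and the Krein--Milman theorem finishes the proof.
\end{proof}

After subtracting a constant from $\phi$, \emph{we assume from now on that $P(\phi)=0$.}

\begin{lemma}\label{lem:distortion}
There is $D>0$ such that $\bigl|\int_0^T\phi(g_t\gamma)-\phi(g_t\xi)\,dt\bigr|\leq D$ whenever $T>0$ and $\gamma,\xi\in GS$ agree on $[0,T]$.
\end{lemma}

\begin{proof}
Lifts which agree on $[0,T]$ are at most $2\operatorname{dist}(s,[0,T])$ apart at time $s$. Integrating gives $d_{GS}(g_t\gamma,g_t\xi)\leq e^{-2\min\{t,T-t\}}$ for $t\in[0,T]$. If $\phi$ has H\"older exponent $\beta$ and constant $M$, then $D=M/\beta$ works.
\end{proof}

\section{The coding by loops}\label{sec:coding}

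Our geometric input is that one can leave a cone point in nearly any direction and come back with nearly the same heading.

\begin{lemma}\label{lem:return}
Given $q\in\Con$, $v\in\Theta_q$, and $\eps>0$, there is a path $c$ from $q$ to $q$ such that $\alpha(c)$ and $\omega(c)$ are both within $\eps$ of $v$.
\end{lemma}

\begin{proof}
Fix $\rho>0$ such that the ball $B(q,2\rho)$ is a ball about the vertex of a Euclidean cone. The sector with directions in $[v-\pi,v]$ is a flat half-disc. Identify it with an upper half-disc in $\R^2$ centered at the origin, with $v$ pointing to $(\rho,0)$ and $v-\pi$ pointing to $(-\rho,0)$. For $\delta>0$, consider the unit-speed straight segments $\xi$, defined on $[-\rho,\rho]$, which lie in the interior of this half-disc and satisfy $|\xi(t)-(t,0)|<\delta$. Their tangent vectors $\xi'(0)$ form a nonempty open set $O$.

From any point of $S\setminus\Con$, only countably many directions lead straight to a cone point. So the straight-line flow on the unit tangent bundle of $S\setminus\Con$ is defined almost everywhere for all time, and it preserves the finite measure area${}\times{}$angle. By Poincar\'e recurrence, there are a straight line $\xi$ and a time $T>2\rho+2\delta$ with $\xi'(0),\xi'(T)\in O$.

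Lift $\xi$, and let $\tilde c\colon[0,L]\to\tilde S$ be the geodesic segment joining lifts of $q$ which lie within $\delta$ of $\tilde\xi(0)$ and $\tilde\xi(T)$. Then $|L-T|\leq2\delta$, and convexity gives $d_{\tilde S}(\tilde c(sL),\tilde\xi(sT))\leq\delta$ for $s\in[0,1]$. Hence the projection $c$ satisfies
\[
d_S(c(\rho),\xi(\rho))\leq3\delta\qquad\text{and}\qquad d_S(c(L-\rho),\xi(T-\rho))\leq3\delta.
\]
Thus $c(\rho)$ is within $4\delta$ of $(\rho,0)$, and $c(L-\rho)$ is within $4\delta$ of $(-\rho,0)$. These two points of $c$ lie at distance $\rho$ from $q$ in the directions $\alpha(c)$ and $\omega(c)-\pi$, so it suffices to take $\delta$ small.
\end{proof}

\begin{proposition}\label{prop:connect}
Let $b$ be a path. As $c$ ranges over the paths beginning with $b$, the arcs $J(c)$ cover every circle $\Theta_q$. In particular, for any path $b'$ there is a path $c$ beginning with $b$ such that $cb'$ is a path.
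\end{proposition}

\begin{proof}
The union $U$ of these arcs is open and contains $J(b)$. By \eqref{eq:concat},
\begin{equation}\label{eq:spread}
\alpha(c')\in U\quad\Longrightarrow\quad J(c')\subset U.
\end{equation}
Let $v\in U\cap\Theta_q$ and $0<s<\kappa_q$. Lemma~\ref{lem:return} gives a path $c'$ with $\alpha(c')\in U$ and $v+s\in J(c')$, so $v+s\in U$. Repeating this step, we see that $U$ contains every circle $\Theta_q$ which it meets. Any two cone points are joined by a path, so by \eqref{eq:spread} it meets all of them. For the last claim, choose $c$ with $\alpha(b')\in J(c)$.
\end{proof}

\begin{definition}
Fix a saddle connection $e$. A loop is a path $a$ which begins with $e$, does not run through $e$ again, and is such that $ae$ is a path. We write $A$ for the countable set of loops. A word is a concatenation $u=a_0\cdots a_{n-1}\in A^n$ of $n\ge1$ loops.
\end{definition}

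The words are exactly the paths $u$ beginning with $e$ for which $ue$ is a path. Two applications of Proposition~\ref{prop:connect} lead from $e$ to any saddle connection and back to $e$. Therefore \emph{every saddle connection occurs in some loop}.

The first half of the next proof parallels Cantrell's proof that the graph of saddle connections of a translation surface is aperiodic \cite[\S2]{Can}.

\begin{proposition}\label{prop:dense}
The group $H$ generated by $\{\ell(a)\mid a\in A\}$ is dense in $\R$.
\end{proposition}

\begin{proof}
Fix $q\in\Con$. We first show that every path from $q$ to $q$ has length in $H$. For $v\in\Theta_q$, use Proposition~\ref{prop:connect} to choose a path $c$ beginning with $e$ such that $v\in J(c)$, and set $\chi(v)=\ell(c)+H\in\R/H$. If $c'$ is another choice, Lemma~\ref{lem:return} gives a path $b$ with $\alpha(b)\in J(c)\cap J(c')$. By Proposition~\ref{prop:connect} we may prolong $b$ so that $be$ is a path. Then $cb$ and $c'b$ are words, so $\ell(c)-\ell(c')\in H$. Thus $\chi$ is well defined. It is locally constant, and hence constant on the circle $\Theta_q$. Now let $b$ be any path from $q$ to $q$, and choose $c$ beginning with $e$ such that $\alpha(b)\in J(c)$. Comparing the values of $\chi$ on $J(c)$ and $J(cb)$ gives $\ell(b)\in H$.

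Fix one path $b$ from $q$ to $q$, of length $l$. By Lemma~\ref{lem:return}, there are arbitrarily small $\theta\in(0,\pi/2)$ for which some path $b'$ from $q$ to $q$, of length $l'$, has $\alpha(b')=\omega(b)-\theta$. Consecutive lifts of $b$ and $b'$ are two sides of a triangle, meeting at angle $\pi-\theta$. They do not form a geodesic, so the third side has length $l''<l+l'$, while \eqref{eq:cosines} gives $l''\geq l'+l\cos\theta$. The third side also projects to a path from $q$ to $q$. Therefore $H$ contains
\[
l+l'-l''\in\bigl(0,\,l(1-\cos\theta)\bigr],
\]
and so it has arbitrarily small positive elements.
\end{proof}

Let $\sigma$ be the left shift on $\Sigma=A^{\Z}$. For $x\in\Sigma$, let $\gamma_x\in GS$ be the geodesic which runs through the loops $x_i$ in order and begins $x_0$ at time $0$. Put
\[
r(x)=\ell(x_0)\geq\ell(e),\qquad F(x)=\int_0^{r(x)}\phi(g_t\gamma_x)\,dt.
\]
Then $g_{r(x)}\gamma_x=\gamma_{\sigma x}$ and $|F|\leq\|\phi\|_\infty r$.

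Let $X_e$ be the flow-invariant set of geodesics which run through $e$ infinitely often in both time directions. Cutting such a geodesic at the start of each passage through $e$ writes it uniquely as $g_t\gamma_x$ with $x\in\Sigma$ and $0\leq t<r(x)$. The map $(x,t)\mapsto g_t\gamma_x$ is continuous and injective on this domain. So $X_e$ is Borel, and the flow on $X_e$ is Borel isomorphic to the suspension of $\sigma$ under $r$.

By Theorem~\ref{thm:abramov}, the flow-invariant probability measures $\mu$ on $X_e$ correspond to the $\sigma$-invariant probability measures $\nu$ with $\int r\,d\nu<\infty$. Since $P(\phi)=0$, every such $\nu$ satisfies
\begin{equation}\label{eq:variational}
h_\nu(\sigma)+\int F\,d\nu=\Bigl(h_\mu(g_1)+\int\phi\,d\mu\Bigr)\int r\,d\nu\leq0,
\end{equation}
with equality exactly when $\mu$ is an equilibrium state.

\begin{lemma}\label{lem:gap}
If $P(\Sing,\phi)<P(\phi)$, then each ergodic equilibrium state $\mu$ satisfies $\mu(X_e)=1$ for some saddle connection $e$.
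\end{lemma}

\begin{proof}
The pressure gap gives $\mu(\Sing)<1$, so the geodesics which meet $\Con$ have positive measure. By invariance, so do those meeting it at a time in $[0,1]$. By Poincar\'e recurrence, almost all of these meet $\Con$ again, and so contain a saddle connection. By countability and invariance, there is an $e$ for which the geodesics beginning a passage through $e$ at a time in $[0,1]$ have positive measure. Recurrence now gives $\mu(X_e)>0$, and ergodicity gives $\mu(X_e)=1$.
\end{proof}

\section{Equilibrium states have the Gibbs property}\label{sec:gibbs}

For $u\in A^n$, let $[u]=\{x\mid x_0\cdots x_{n-1}=u\}$, and let $\bar u\in[u]$ be the sequence which repeats $u$ periodically. Define
\[
F_n=\sum_{i=0}^{n-1}F\circ\sigma^i,\qquad w(u)=e^{F_n(\bar u)},\qquad Z_n=\sum_{u\in A^n}w(u).
\]
The symbol $\asymp$ denotes equality up to a factor bounded above and below by positive constants depending only on $D$. If $x\in[u]$, then $\gamma_x$ and $\gamma_{\bar u}$ agree on $[0,\ell(u)]$. So Lemma~\ref{lem:distortion} gives, for all words $u\in A^n$ and $v$,
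\begin{equation}\label{eq:weights}
|F_n-\log w(u)|\leq D\ \text{ on }[u],\qquad\text{and hence}\qquad w(uv)\asymp w(u)w(v).
\end{equation}
We write $x^-=(x_i)_{i<0}$ and $x^+=(x_i)_{i\geq0}$.

\begin{proposition}\label{prop:gibbs}
At most one equilibrium state gives full measure to $X_e$. If there is one, then the corresponding measure $m$ on $\Sigma$ is ergodic, and:
\begin{itemize}
\item[(a)] $m[u]\asymp w(u)$ for all words $u$;
\item[(b)] a function which agrees $m$-a.e.\ with a measurable function of $x^-$, and also with a measurable function of $x^+$, is constant $m$-a.e.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu$ be any measure for which equality holds in \eqref{eq:variational}.

\smallskip
\underline{Step 1}: $Z_n\asymp1$. Let $W\subset A^n$ be finite and nonempty, and put $Z_W=\sum_{u\in W}w(u)$. Choose the consecutive $n$-blocks of a sequence independently from $W$, with probabilities $p(u)=w(u)/Z_W$. Averaging the resulting measure over its first $n$ shifts gives a $\sigma$-invariant measure $\nu_W$ with $\int r\,d\nu_W<\infty$. By \eqref{eq:variational} and \eqref{eq:weights},
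\[
0\geq nh_{\nu_W}(\sigma)+n\int F\,d\nu_W\geq\sum_{u\in W}p(u)\log\frac{w(u)}{p(u)}-D=\log Z_W-D.
\]
As $W$ is arbitrary, $Z_n\leq e^D$.

For the lower bound, note that the partition $\{[u]\mid u\in A^n\}$ generates for $\sigma^n$, so its $\nu$-entropy is at least $nh_\nu(\sigma)$. The series $\sum\nu[u]\log w(u)$ converges absolutely, because $F\in L^1(\nu)$. Jensen's inequality and \eqref{eq:weights} now give
\begin{equation}\label{eq:relative}
\log Z_n\geq\sum_{u\in A^n}\nu[u]\log\frac{w(u)}{\nu[u]}\geq nh_\nu(\sigma)+n\int F\,d\nu-D=-D.
\end{equation}

\smallskip
\underline{Step 2}: \emph{There is an invariant measure $m$ satisfying} (a). The probability measures $m_N=Z_N^{-1}\sum_{u\in A^N}w(u)\delta_{\bar u}$ are $\sigma$-invariant, since $w$ is unchanged by cyclic permutations. For $u\in A^n$ and $N>n$, Step 1 and \eqref{eq:weights} give
\[
m_N[u]=\frac1{Z_N}\sum_{v\in A^{N-n}}w(uv)\asymp w(u).
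\]
Pass to a subsequence along which $m_N[u]$ converges for every word $u$. The identities $\sum_am_N[a]=1$ and $\sum_am_N[ua]=m_N[u]=\sum_am_N[au]$, with $a$ ranging over $A$, persist in the limit, because their terms are dominated by a constant times the summable function $w(a)$. By Kolmogorov's extension theorem, the limits define a $\sigma$-invariant probability measure $m$ satisfying (a).

\smallskip
\underline{Step 3}: \emph{$m$ satisfies} (b) \emph{and is ergodic.} By (a) and \eqref{eq:weights}, $m[uv]\asymp m[u]m[v]$. Thus, if $m^\pm$ is the law of $x^\pm$, then $m\asymp m^-\times m^+$ on cylinders, and therefore on all Borel sets. Property (b) holds for $m^-\times m^+$ by Fubini's theorem, so it holds for $m$. The forward and backward Birkhoff averages of the indicator of a cylinder agree a.e., and they depend only on $x^+$ and only on $x^-$, respectively. By (b) they are constant, so $m$ is ergodic.

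\smallskip
\underline{Step 4}: $\nu=m$. The functions $R_n(x)=\nu[x_{-n}\cdots x_n]/m[x_{-n}\cdots x_n]$ form a martingale for $m$. By \eqref{eq:relative} and (a), the integrals
\[
\int R_n\log R_n\,dm=\sum_{u\in A^{2n+1}}\nu[u]\log\frac{\nu[u]}{m[u]}
\]
are bounded above. So the martingale is uniformly integrable, and it converges in $L^1(m)$ to a density for $\nu$. Since $\nu$ is invariant and $m$ is ergodic, $\nu=m$. The construction of $m$ did not depend on the choice of $\nu$, so $\nu$ is unique.
\end{proof}

\begin{corollary}\label{cor:unique}
If $P(\Sing,\phi)<P(\phi)$, then $\phi$ has exactly one equilibrium state $\mu$, and $\mu(X_e)=1$ for every saddle connection $e$.
\end{corollary}

\begin{proof}
Let $\mu$ be an ergodic equilibrium state, and take $e$ from Lemma~\ref{lem:gap}. The corresponding measure $m$ is ergodic and charges every loop, so $m$-almost every sequence contains every loop infinitely often in both directions. Every saddle connection $e'$ occurs in some loop, so $\mu(X_{e'})=1$ for all $e'$. This holds for each ergodic equilibrium state, so by Proposition~\ref{prop:gibbs} there is at most one. Now apply Lemma~\ref{lem:existence}.
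\end{proof}

\section{The equilibrium state has the $K$-property}\label{sec:K}

\begin{proposition}\label{prop:K}
An equilibrium state $\mu$ with $\mu(X_e)=1$ has the $K$-property.
\end{proposition}

\begin{proof}
Let $m$ be the corresponding measure on $\Sigma$. We first note that the preimage of a $\mu$-null set $N$ under $(x,t)\mapsto g_t\gamma_x$ is null for $m\times\Leb$ on all of $\Sigma\times\R$. Indeed, its part in $\Sigma\times[s,s+\ell(e))$ has measure at most $\mu(g_{-s}N)\int r\,dm=0$.

Fix $\tau>0$, and let $f$ be the indicator of a Borel set in the Pinsker $\sigma$-algebra of $g_{\pm\tau}$. For $n\in\mathbb N$, let
\[
\FFF_n^+\text{ be generated by }\{\gamma\mapsto\gamma(t)\}_{t\geq n},\qquad
\FFF_n^-\text{ be generated by }\{\gamma\mapsto\gamma(t)\}_{t\leq-n}.
\]
Theorem~\ref{thm:RS} applies to $\FFF_n^\pm$ with $T=g_{\pm\tau}$, so $f$ agrees $\mu$-a.e.\ with an $\FFF_n^\pm$-measurable function $f_n^\pm$. For $|t|\leq n$, the value $f_n^+(g_t\gamma_x)$ depends only on $\gamma_x|_{[0,\infty)}$, and hence only on $x^+$. Likewise, $f_n^-(g_t\gamma_x)$ depends only on $x^-$. As $n$ is arbitrary, Fubini's theorem and Proposition~\ref{prop:gibbs}(b) show that for a.e.\ $t\in\R$ the function $x\mapsto f(g_t\gamma_x)$ is constant $m$-a.e. Setting $\psi(t)=\int f(g_t\gamma_x)\,dm(x)$, we obtain
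\begin{equation}\label{eq:time}
f(g_t\gamma_x)=\psi(t)\qquad\text{for $(m\times\Leb)$-a.e.\ }(x,t)\in\Sigma\times\R.
\end{equation}
Since $m$ is $\sigma$-invariant, it follows that for a.e.\ $(x,t)$,
\[
\psi(t+\ell(x_0))=f(g_{t+\ell(x_0)}\gamma_x)=f(g_t\gamma_{\sigma x})=\psi(t).
\]
Each loop $a$ has $m[a]>0$, so each $\ell(a)$ is a period of $\psi\in L^\infty(\R)$. The periods form a closed subgroup, which is all of $\R$ by Proposition~\ref{prop:dense}. Hence $\psi$ is constant a.e., and by \eqref{eq:time} $f$ is constant $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Corollary~\ref{cor:unique} and Proposition~\ref{prop:K}.
\end{proof}

\begin{remark*}
The pressure gap was used only in the first sentence of the proof of Lemma~\ref{lem:gap}. So for an arbitrary H\"older potential, at most one ergodic equilibrium state charges the geodesics that meet a cone point, and such a state has the $K$-property.
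\end{remark*}

\begin{thebibliography}{CCESW24}

\bibitem[Abr59]{Abr} L.~M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR 128 (1959), 873--875.

\bibitem[AK42]{AK} W.~Ambrose and S.~Kakutani, \emph{Structure and continuity of measurable flows}, Duke Math. J. 9 (1942), 25--42.

\bibitem[BKM78]{BKM} C.~Boldrighini, M.~Keane, and F.~Marchetti, \emph{Billiards in polygons}, Ann. Probab. 6 (1978), 532--540.

\bibitem[Bow72]{Bow72} R.~Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. 164 (1972), 323--331.

\bibitem[Bow74]{Bow74} R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974/75), 193--202.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BCFT18]{BCFT} K.~Burns, V.~Climenhaga, T.~Fisher, and D.~J. Thompson, \emph{Unique equilibrium states for geodesic flows in nonpositive curvature}, Geom. Funct. Anal. 28 (2018), 1209--1259.

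\bibitem[BS03]{BS} J.~Buzzi and O.~Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems 23 (2003), 1383--1400.

\bibitem[Cal22]{Call} B.~Call, \emph{The $K$-property for some unique equilibrium states in flows and homeomorphisms}, Ergodic Theory Dynam. Systems 42 (2022).

\bibitem[CCESW21]{CCESW} B.~Call, D.~Constantine, A.~Erchenko, N.~Sawyer, and G.~Work, \emph{Unique equilibrium states for geodesic flows on flat surfaces with singularities}, arXiv:2101.11806.

\bibitem[CCESW24]{CCESW2} B.~Call, D.~Constantine, A.~Erchenko, N.~Sawyer, and G.~Work, \emph{Local product structure for equilibrium states of geodesic flows and applications}, arXiv:2403.17791.

\bibitem[Can26]{Can} S.~Cantrell, \emph{A local limit theorem for singularity visits on translation surfaces}, arXiv:2611.01060.

\bibitem[CaP25]{CaP} S.~Cantrell and M.~Pollicott, \emph{Counting statistics for geodesics on flat surfaces}, arXiv:2503.13091.

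\bibitem[CT16]{CT} V.~Climenhaga and D.~J. Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. 303 (2016), 745--799.

\bibitem[CoP20]{CoP} P.~Colognese and M.~Pollicott, \emph{Volume growth for infinite graphs and translation surfaces}, Contemp. Math. 744 (2020), 109--123.

\bibitem[CFS82]{CFS} I.~P. Cornfeld, S.~V. Fomin, and Ya.~G. Sinai, \emph{Ergodic theory}, Springer, 1982.

\bibitem[Dan]{Dan} K.~Dankwart, \emph{On the large-scale geometry of flat surfaces}, Ph.D. thesis, Universit\"at Bonn.

\bibitem[Gur67]{Gur} B.~M. Gurevich, \emph{Certain conditions for the existence of $K$-decompositions for special flows}, Trudy Moskov. Mat. Obshch. 17 (1967), 89--116.

\bibitem[LLS16]{LLS} F.~Ledrappier, Y.~Lima, and O.~Sarig, \emph{Ergodic properties of equilibrium measures for smooth three dimensional flows}, Comment. Math. Helv. 91 (2016), 65--106.

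\bibitem[MU01]{MU} R.~D. Mauldin and M.~Urba\'nski, \emph{Gibbs states on the symbolic space over an infinite alphabet}, Israel J. Math. 125 (2001), 93--130.

\bibitem[Mis76]{Mis} M.~Misiurewicz, \emph{Topological conditional entropy}, Studia Math. 55 (1976), 175--200.

\bibitem[Ric17]{R17} R.~Ricks, \emph{Flat strips, Bowen--Margulis measures, and mixing of the geodesic flow for rank one $\CAT(0)$ spaces}, Ergodic Theory Dynam. Systems 37 (2017), 939--970.

\bibitem[Ric21]{R21} R.~Ricks, \emph{The unique measure of maximal entropy for a compact rank one locally $\CAT(0)$ space}, Discrete Contin. Dyn. Syst. 41 (2021), 507--523.

\bibitem[Rok67]{Rok} V.~A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys 22 (1967), no.~5, 1--52.

\bibitem[RS61]{RS} V.~A. Rokhlin and Ya.~G. Sinai, \emph{The structure and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR 141 (1961), 1038--1041.

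\bibitem[Wan26]{Wang} T.~Wang, \emph{The $K$-property of equilibrium states for systems with non-uniform structure}, arXiv:2610.37392.

\end{thebibliography}

\end{document}
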